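\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{thDS}{Theorem DS}
\newtheorem*{thHVW}{Theorem HVW}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bv}{\mathbf v}
\newcommand{\ve}{\varepsilon}

\title{An Isolation Principle and the Duffin--Schaeffer theorem\\ for sets of exact order}
\author{Claude}
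\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hausdorff measure form of the Duffin--Schaeffer theorem is shown to hold for the set of points whose order of approximation is exactly $\psi$. The function $\psi$ is arbitrary, provided that the $\psi$-approximable points form a Lebesgue null set. More generally, the sequence of normalised errors of approximation can be prescribed without loss of Hausdorff measure. The results hold in every dimension and for systems of linear forms. They come from an Isolation Principle, which turns a bound for the number of close pairs in a system of points into a Hausdorff measure statement about exact approximation.
\end{abstract}

\section{Introduction}

By an \emph{approximating function} we mean any function $\psi:\N\to[0,\infty)$. No regularity is assumed. Fix $k\ge1$, let $|\cdot|$ be the supremum norm on $\R^k$, and put
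\[
F_q:=\{\bp/q:\ \bp\in\Z^k,\ \gcd(p_i,q)=1\text{ for }1\le i\le k\}.
\]
Let $\cS_k(\psi)$ be the set of $x\in\I^k:=[0,1]^k$ for which
\begin{equation}\label{main}
|x-a|<\psi(q)/q
\end{equation}
has a solution $a\in F_q$ for infinitely many $q$. Replacing $F_q$ by
\[
F_q^*:=\{\bp/q:\ \gcd(p_1,\dots,p_k,q)=1\}\qquad\text{or by}\qquad q^{-1}\Z^k
\]
defines the sets $\cS_k^*(\psi)$ and $\cW_k(\psi)$ respectively.

\subsection{The Duffin--Schaeffer theorem}

Write $m$ for Lebesgue measure and $\varphi$ for Euler's function. The set $\cS_k(\psi)$ has measure $0$ or $1$ according as
\begin{equation}\label{leb}
\sum_{q=1}^\infty\big(\varphi(q)\psi(q)/q\big)^k
\end{equation}
converges or diverges. This is due to Pollington and Vaughan \cite{PV} for $k\ge2$. For $k=1$ it was conjectured by Duffin and Schaeffer and proved by Koukoulopoulos and Maynard \cite{KM}.

From now on $f$ is a dimension function such that $r^{-k}f(r)$ is monotonic, and $\cH^f$ is the Hausdorff $f$-measure. The relevant series is
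\begin{equation}\label{haus}
\sum_{q=1}^\infty\varphi(q)^k f\big(\psi(q)/q\big).
\end{equation}
The Mass Transference Principle of Beresnevich and Velani \cite{BV} converts the Lebesgue statement into the following one.

\begin{thDS}
$\cH^f(\cS_k(\psi))$ equals $0$ if \eqref{haus} converges and $\cH^f(\I^k)$ if it diverges.
\end{thDS}

\subsection{Sets of exact order}

Theorem DS gives the same measure to all the sets $\cS_k(c\psi)$, $c>0$. It does not even tell us whether these sets are different. The finer question concerns the set of points of \emph{exact order} $\psi$,
\[
\cE_k(\psi):=\cS_k(\psi)\setminus\bigcup_{c<1}\cS_k(c\psi),
\]
and its classical counterpart $\mathrm{Exact}_k(\psi):=\cW_k(\psi)\setminus\bigcup_{c<1}\cW_k(c\psi)$.

Suppose that $\psi(q)/q$ is non-increasing and that $\psi(q)=o(q^{-1/k})$. For $k=1$, Jarn\'{\i}k \cite{Ja} showed that $\mathrm{Exact}_k(\psi)$ is non-empty. Bugeaud \cite{Bu} and Bugeaud and Moreira \cite{BM} proved that it has the same Hausdorff dimension as $\cW_k(\psi)$. Bandi and de Saxc\'e \cite{BS} obtained both statements for $k\ge2$, answering questions of Jarn\'{\i}k and of Beresnevich, Dickinson and Velani \cite{BDV}. Tan, Tian, Wang and Wu \cite{TTWW} gave Hausdorff measure statements in an abstract setting, which covers the classical set with non-increasing $\psi$ and certain restricted problems.

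As far as we know, there is no Hausdorff measure criterion in the literature for general $\psi$, in any dimension. The Mass Transference Principle does not apply, because the points sought must avoid balls as well as lie in them. There is also a real obstruction. For irregular $\psi$, all the balls belonging to one denominator can be swallowed by balls of other denominators whose total measure is arbitrarily small; see \S\ref{examples}.

\subsection{Statement of results}

\begin{theorem}\label{t1}
Let $\psi$ be any approximating function for which \eqref{leb} converges. Then
\[
\cH^f(\cE_k(\psi))=\begin{cases}0&\text{if \eqref{haus} converges,}\\ \infty&\text{if \eqref{haus} diverges.}\end{cases}
\]
\end{theorem}

\begin{corollary}\label{c1}
If $m(\cW_k(\psi))=0$, then $\cH^f(\mathrm{Exact}_k(\psi))=\cH^f(\cW_k(\psi))$.
\end{corollary}

Theorem \ref{t1} is a special case of a statement in which the individual errors are prescribed. If $a\in F_q$ and $\psi(q)>0$, the \emph{error} of $x$ at $a$ is the vector $q(x-a)/\psi(q)$. Let $\cO=(O_1,O_2,\dots)$ be a sequence of non-empty open subsets of $\R^k$. We say that $x$ \emph{realises} $\cO$ if there are distinct points $a_1,a_2,\dots$ such that
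\begin{itemize}
\item[(i)] for each $n$, the error of $x$ at $a_n$ lies in $O_n$;
\item[(ii)] for each $L$, the error of $x$ has norm at most $L$ at only finitely many other points.
\end{itemize}

\begin{theorem}\label{t2}
Suppose that \eqref{leb} converges. If \eqref{haus} diverges, then the set of $x\in\I^k$ realising $\cO$ has infinite $\cH^f$-measure. If \eqref{haus} converges and some bounded set contains infinitely many $O_n$, then it has zero $\cH^f$-measure.
\end{theorem}

\begin{corollary}\label{c2}
Suppose that \eqref{leb} converges and that $\psi(q)>0$ infinitely often. Then $\cE_k(\psi)$ is uncountable, and every closed subset of $\R^k$ is the set of limit points of the errors of uncountably many $x$.
\end{corollary}

Both theorems remain true with $F_q^*$ in place of $F_q$; for $k\ge2$ one then replaces $\varphi(q)$ by $q$ in the two series. Systems of linear forms are treated in \S\ref{forms}.

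We prove nothing about exact order when \eqref{leb} diverges, so the results of \cite{BM,BS} in that case are not contained in ours. Theorem \ref{t1} can fail there, however slow the divergence (\S\ref{examples}).

The proofs rest on the Isolation Principle of Section \ref{principle}. The one deep input to Theorems \ref{t1} and \ref{t2} is the bilinear estimate behind the theorem of Koukoulopoulos and Maynard, in the form given by Hauke-Treuer, Vazquez and Walker \cite{HVW}.

\section{Preliminaries}

Balls $B(x,r)$ are closed and are taken in the supremum norm. We write $e(t):=e^{2\pi it}$.

\subsection{Hausdorff measures}

A \emph{dimension function} is a continuous non-decreasing function $f:[0,\infty)\to[0,\infty)$ with $f(0)=0$. The measure $\cH^f(A)$ is the limit as $\rho\to0$ of the infimum of $\sum f(\rho_s)$ over all countable covers of $A$ by balls of radii $0<\rho_s\le\rho$. We need the following standard fact; compare \cite{BV2}.

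\begin{lemma}\label{slice}
Let $g(r)=r^df(r)$, and let $A\subset\R^k\times\R^d$ satisfy $\cH^g(A)<\infty$. Then $\cH^f(\{x:(x,y)\in A\})<\infty$ for almost every $y$.
\end{lemma}

\begin{proof}
Take a sequence of ever finer covers of $A$ with $\sum g(\rho_s)$ bounded. For each cover, sum $f(\rho_s)$ over the balls meeting $\R^k\times\{y\}$. The integral of this sum over $y$ is $2^d\sum g(\rho_s)$. Now apply Fatou's lemma.
\end{proof}

\subsection{Close pairs of rational points}

For $q,r\in\N$ and $t\ge1$ put
\[
b(q,r):=\frac{qr}{\gcd(q,r)^2},\qquad \omega_t(q,r):=\sum_{p\mid b(q,r),\ p\ge t}\frac1p ,
\]
where $p$ denotes a prime. The following is \cite[Theorem 1.7]{HVW}, with $\ve=2/5$, $C=1$ and both multiplicative functions equal to $\varphi$.

\begin{thHVW}
Let $\psi_1,\psi_2:\N\to[0,\infty)$ have finite support, let $\mu_i(q):=\varphi(q)\psi_i(q)/q$ and let $t\ge1$. Let $G$ be the set of pairs $(q,r)$ with $\max\{r\psi_1(q),q\psi_2(r)\}\le\gcd(q,r)$ and $\omega_t(q,r)\ge1$. Then, with an absolute implied constant,
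\[
\sum_{(q,r)\in G}\mu_1(q)\mu_2(r)\ll\Big(e^{-t}\sum_q\mu_1(q)\sum_r\mu_2(r)\Big)^{9/10}.
\]
\end{thHVW}

The next lemma is the overlap estimate of Pollington and Vaughan \cite{PV}. We recall its proof because we need it for all $R$ and also for $q=r$.

\begin{lemma}\label{pv}
Let $R>0$ and $D:=R\operatorname{lcm}(q,r)$. Let $\nu(q,r)$ be the number of pairs of reduced fractions $a/q\in[0,1)$ and $a'/r\in\R$ with $0<|a/q-a'/r|\le R$. Then $\nu(q,r)=0$ if $D<1$, and in general
\[
\nu(q,r)\ll R\,\varphi(q)\varphi(r)\,\Pi(q,r),\qquad \Pi(q,r):=\prod_{p\mid b(q,r),\ p>D}\Big(1+\frac1p\Big).
\]
\end{lemma}

\begin{proof}
Write $\ell=\operatorname{lcm}(q,r)$ and $b=b(q,r)$. The difference of the fractions is $h/\ell$ with $h\in\Z$ and $0<|h|\le D$, so we may assume $D\ge1$. By the Chinese remainder theorem, the number of pairs with a given $h$ is a product of local factors over $p\mid\ell$.

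If $p$ divides $q$ and $r$ to different powers, the smaller being $p^e$, the factor is $\varphi(p^e)$ when $p\nmid h$ and $0$ otherwise. If both powers are $p^e$, the factor is $p^e(1-1/p)$ when $p\mid h$, and $p^e(1-2/p)\le p^e(1-1/p)^2$ otherwise. Hence
\[
\nu(q,r)\le\frac{2\varphi(q)\varphi(r)}{\ell}\,\frac b{\varphi(b)}\sum_{1\le h\le D,\ \gcd(h,b)=1}\frac h{\varphi(h)} .
\]
A non-negative multiplicative function $\chi$ bounded on prime powers satisfies $\sum_{h\le D}\chi(h)\ll \frac{D}{\log 2D}\sum_{h\le D}\chi(h)/h$; see \cite[Theorem 01]{HT}. By Mertens' theorem the last displayed sum is therefore $\ll D\prod_{p\mid b,\,p\le D}(1-1/p)$, and the lemma follows.
\end{proof}

Let $P_q$ be the number of points of $F_q$ in $[0,1)^k$, and for finite $\cQ\subset\N$ put $P(\cQ):=\sum_{q\in\cQ}P_q$. Let $\cN(\cQ,\cQ';R)$ be the number of pairs
\[
a\in[0,1)^k\cap\bigcup_{q\in\cQ}F_q,\qquad a'\in\bigcup_{r\in\cQ'}F_r,\qquad 0<|a-a'|\le R .
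\]

\begin{lemma}\label{pairs}
Let $\gamma=1/(4k)$. Then, with $u:=P(\cQ)P(\cQ')R^{2k}$,
\[
R^k\cN(\cQ,\cQ';R)\ll_k u+u^{1/2+\gamma}.
\]
Moreover, for every $h\in\Z^k\setminus\{0\}$ and $\ve>0$ there is a $C$ such that, for all finite $\cQ$,
\[
\Big|\sum_{q\in\cQ}\ \sum_{a\in F_q\cap[0,1)^k}e(h\cdot a)\Big|\le\ve P(\cQ)+C .
\]
Both statements also hold for $F_q^*$. In that case, if $k\ge2$, the term $u^{1/2+\gamma}$ can be omitted.
\end{lemma}

\begin{proof}
Put $\sigma_q:=(R\varphi(q))^k$, so that $u=\sum_{q\in\cQ}\sigma_q\sum_{r\in\cQ'}\sigma_r$.

For $q=r$ the number of pairs is $(\varphi(q)+\nu(q,q))^k-\varphi(q)^k$. By Lemma \ref{pv}, its product with $R^k$ is
\[
\ll\sigma_q^{1+1/k}+\sigma_q^2\ll\sigma_q^{1+2\gamma}+\sigma_q^2 .
\]
Since $\sum_{q\in\cQ\cap\cQ'}\sigma_q\le u^{1/2}$, these terms contribute $\ll u^{1/2+\gamma}+u$.

For $q\ne r$ the two points differ in every coordinate, so there are $\nu(q,r)^k$ pairs. We must therefore bound the sum of $\sigma_q\sigma_r\Pi(q,r)^k$ over the pairs with $D\ge1$. If $\omega_{\lceil D\rceil}(q,r)<1$ then $\Pi(q,r)\le e$, and such pairs contribute $\ll u$. Otherwise let $t$ be the largest integer with $\omega_t(q,r)\ge1$. Then $D\le t$ and
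\[
\Pi(q,r)\le e\prod_{p\le t}(1+1/p)\ll t .
\]
Fix $t$. Let $\psi_1(q):=t^{-k}q\sigma_q/\varphi(q)$ on $\cQ$ and $\psi_1:=0$ elsewhere, and define $\psi_2$ likewise on $\cQ'$. Since $R\varphi(q)\le D$,
\[
\frac{r\psi_1(q)}{\gcd(q,r)}=t^{-k}D\,(R\varphi(q))^{k-1}\le(D/t)^k\le1,
\]
and similarly for $\psi_2$. By Theorem HVW, the pairs with this value of $t$ contribute $\ll t^{3k}(e^{-t}u)^{9/10}$. The sum over $t$ is $\ll u^{9/10}\le u+u^{1/2+\gamma}$.

Now consider $F_q^*$, which differs from $F_q$ only if $k\ge2$. Then $P_q\gg q^k$. The difference of a pair is a non-zero vector $h/\operatorname{lcm}(q,r)$ with $|h|\le D$. There are at most $(3D)^k$ such vectors, and each arises at most $\gcd(q,r)^k$ times. This gives at most $(3Rqr)^k\ll R^kP_qP_r$ pairs.

Finally, the exponential sum over $F_q$ is a product of Ramanujan sums, of modulus at most $|h|\varphi(q)^{k-1}$. The sum over $F_q^*$ is $\sum_{d\mid q,\,d\mid h}\mu(q/d)d^k$, of modulus at most $|h|^{k+1}$. In both cases it is $o(P_q)$ as $q\to\infty$, which gives the second statement.
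\end{proof}

\section{An isolation principle}\label{principle}

With linear forms in mind, we allow the points to depend on a parameter $y$ in a probability space $Y$, and write $\E$ for expectation over $y$. For Theorems \ref{t1} and \ref{t2}, $Y$ is a single point.

A \emph{system} consists of a countable set $\cA$ and, for each $\alpha\in\cA$, an integer $P_\alpha\ge1$ and measurable maps $a_{\alpha,i}:Y\to[0,1)^k$, $1\le i\le P_\alpha$. Its \emph{points of index} $\alpha$ are the $a_{\alpha,i}(y)+z$ with $z\in\Z^k$. Those with $z=0$ are called \emph{basic}. Points with different labels $(\alpha,i,z)$ are regarded as distinct.

For finite $\cQ,\cQ'\subset\cA$ let $P(\cQ):=\sum_{\alpha\in\cQ}P_\alpha$. Let $\cN(\cQ,\cQ';R)$ count the pairs of distinct points $(a,a')$ such that $a$ is basic with index in $\cQ$, $a'$ has index in $\cQ'$, and $|a-a'|\le R$. We impose two conditions.
\begin{itemize}
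\item[\bf(S1)] For every $h\in\Z^k\setminus\{0\}$ and $\ve>0$ there is a $C$ such that, for all finite $\cQ$,
\[
\E\Big|\sum_a e(h\cdot a)\Big|\le\ve P(\cQ)+C,
\]
where $a$ runs over the basic points with index in $\cQ$.
\item[\bf(S2)] There is a $\gamma\in(0,1/4]$ such that, uniformly in $\cQ$, $\cQ'$ and $R>0$,
\[
R^k\,\E\,\cN(\cQ,\cQ';R)\ll u+u^{1/2+\gamma},\qquad u:=P(\cQ)P(\cQ')R^{2k}.
\]
\end{itemize}
Given non-zero real numbers $r_\alpha$, write $r_a:=r_\alpha$ for each point $a$ of index $\alpha$. The error of $x$ at $a$ is now $(x-a)/r_a$, and ``$x$ realises $\cO$'' is defined as before.

\begin{theorem}[Isolation Principle]\label{t3}
Consider a system satisfying \textup{(S1)} and \textup{(S2)}, and suppose that
\begin{equation}\label{hyp}
\sum_{\alpha\in\cA} P_\alpha|r_\alpha|^k<\infty,\qquad\sum_{\alpha\in\cA} P_\alpha f(|r_\alpha|)=\infty .
\end{equation}
Then, for almost every $y$, for every $\cO$ and every ball $B_0\subset\I^k$, the set of $x\in B_0$ realising $\cO$ has infinite $\cH^f$-measure.
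\end{theorem}

\noindent\emph{Remark 1.} By \eqref{hyp}, the monotonic function $r^{-k}f(r)$ is unbounded as $r\to0$. It is therefore non-increasing and tends to infinity as $r\to0$.

\medskip
\noindent\emph{Remark 2.} A single index gives only finitely many errors of bounded norm. We may thus discard finitely many indices, and we assume from now on that all $|r_\alpha|\le1$.

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}

Take $\cA=\{q:\psi(q)>0\}$ and $r_q=\psi(q)/q$, and let the points of index $q$ be those of $F_q$. Lemma \ref{pairs} gives (S1) and (S2). So Theorem \ref{t3} gives the divergence part of Theorem \ref{t2}. A point realising the sequence $O_n=\{z:1-1/n<|z|<1\}$ belongs to $\cE_k(\psi)$, which proves the divergence part of Theorem \ref{t1}.

In both convergence parts, the set in question lies in $\cS_k(L\psi)$ for some $L$. The ratio $\psi(q)/q$ tends to zero, and for large $q$ the solutions with denominator $q$ are covered by $O_L(\varphi(q)^k)$ balls of radius $\psi(q)/q$. The measure is thus bounded by a constant times any tail of \eqref{haus}. The same proof applies to $F_q^*$. \qed

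\subsection{Proof of Corollary \ref{c2}}

Let $r_1,r_2,\dots$ be the non-zero terms of the sequence $\psi(q)/q$, and put
\[
f(r):=\sup_n n^{-1}\min\{1,r/r_n\}.
\]
This is a dimension function with $f(r)/r$ non-increasing, and \eqref{haus} diverges because $f(r_n)\ge1/n$. Theorem \ref{t1} gives the first claim. For the second, choose a sequence $z_n$ whose set of limit points is the given closed set, and apply Theorem \ref{t2} with $O_n=\{z:|z-z_n|<1/n\}$. \qed

\section{The isolation lemma}\label{iso}

Assume the hypotheses of Theorem \ref{t3}. The aim of this section is to find many points whose balls are nearly untouched by all the other balls, apart from finitely many.

For $j\ge0$ put $R_j:=2^{-j/k}$ and $f_j:=f(R_j)$. Let $\cA_j$ be the finite set of $\alpha$ with $R_{j+1}<|r_\alpha|\le R_j$. The points with index in $\cA_j$ are said to have \emph{class} $j$. Put
\[
\eta_j:=2^{-j}P(\cA_j),\quad \tau_J:=\sum_{j\ge J}\eta_j,\quad M_T:=\sum_{j\le T}P(\cA_j),\quad S_T:=\sum_{j\le T}f_jP(\cA_j).
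\]
By \eqref{hyp}, $\tau_J\to0$ and $S_T\to\infty$.

Give each basic point of class $j$ the weight $f_j$. For a set $\Lambda$ of basic points, let $\Lambda_{\le T}$ consist of its members of class at most $T$, and let $w_T(\Lambda)$ be their total weight. Partial summation gives
\begin{equation}\label{abel}
w_T(\Lambda)=\sum_{j\le T}c_j\,\#\Lambda_{\le j},\qquad S_T=\sum_{j\le T}c_jM_j,
\end{equation}
where $c_j:=f_j-f_{j+1}\ge0$ for $j<T$ and $c_T:=f_T$.

A sparse class may be covered by a later and much heavier one. We avoid such classes by a rising sun argument. Call $j$ a \emph{peak} if $\eta_j>0$ and
\begin{equation}\label{peak}
\eta_i\le2^{(i-j)/2}\eta_j\qquad\text{for all }i>j .
\end{equation}
A \emph{peak point} is a basic point whose class is a peak.

\begin{lemma}\label{peaks}
There are infinitely many peaks. If $T$ is a peak, then the peak points of class at most $T$ have total weight at least $S_T/4$.
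\end{lemma}

\begin{proof}
The sequence $2^{-j/2}\eta_j$ tends to zero and has infinitely many positive terms. It therefore attains its maximum on each tail $j\ge i$, and does so at the first peak $j\ge i$. For this $j$ we have $\eta_i\le2^{(i-j)/2}\eta_j$. By Remark 1, $2^if_i$ is non-decreasing in $i$, and so
\[
f_iP(\cA_i)\le2^{(i-j)/2}f_jP(\cA_j).
\]
Sum over $i\le T$ and use $\sum_{n\ge0}2^{-n/2}<4$.
\end{proof}

Let $L,J\in\N$, and let $a$ be a basic point of class $j\ge J$. We say that $a$ is
\begin{itemize}
\item \emph{shadowed} if another point, of some class $i$ with $J\le i\le j$, lies within $4LR_i$ of $a$;
\item \emph{clustered} if another point of class at most $j$ lies within $(JM_j)^{-1/k}$ of $a$;
\item \emph{overloaded} if
\[
\lambda(a):=\sum_{i>j}2^{j-i}\,\#\{a'\text{ of class }i:\ |a-a'|\le2LR_j\}>L^{-3k}.
\]
\end{itemize}
A peak point of class at least $J$ with none of these properties is called \emph{$(L,J)$-isolated}.

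\begin{lemma}[The isolation lemma]\label{isol}
For almost every $y$ the following holds. Given $L\in\N$ and $\kappa>0$, there are arbitrarily large $J$ such that, for every open $U\subset(0,1)^k$ with $m(U)\ge\kappa$,
\[
\limsup_{T\to\infty}\ \frac1{S_T}\,w_T\big(\{(L,J)\text{-isolated points in }U\}\big)\ge\frac\kappa8 .
\]
\end{lemma}

\begin{proof}
Let $J$ be so large that $\tau_J\le1$. Implied constants may depend on $L$ and on the system, but not on $J$ or $T$.

\smallskip
\emph{Shadowed points.} A shadowed point of class at most $T$ is counted in $\cN(\bigcup_{j\le T}\cA_j,\cA_i;4LR_i)$ for some $J\le i\le T$. Put $t_i:=2^{-i}M_T$. By (S2), the expected number of these points is
\[
\ll\sum_{i=J}^T2^i\big(t_i\eta_i+(t_i\eta_i)^{1/2+\gamma}\big)=M_T\sum_{i=J}^T\big(\eta_i+\eta_i^{1/2+\gamma}t_i^{\gamma-1/2}\big).
\]
Since $\eta_i\le\min\{1,t_i\}$, the second summand is at most $\tau_J^\gamma\min\{t_i^\gamma,t_i^{\gamma-1/2}\}$. The $t_i$ form a geometric progression, so the total is $\ll\tau_J^\gamma M_T$. By \eqref{abel}, the shadowed points have $\E w_T\ll\tau_J^\gamma S_T$.

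\smallskip
\emph{Clustered points.} Consider the clustered points whose class $j$ satisfies $2^{n-1}<M_j\le2^n$. Apply (S2) with $R^k=2^{1-n}/J$, taking both $\cQ$ and $\cQ'$ to be the union of the $\cA_i$ with $M_i\le2^n$. Then $u\le4J^{-2}$, and the expected number of these points is $\ll J^{-2\gamma}2^n$. Summing over $n$ with $2^{n-1}<M_T$ gives $\ll J^{-2\gamma}M_T$. By \eqref{abel}, the clustered points have $\E w_T\ll J^{-2\gamma}S_T$.

\smallskip
\emph{Overloaded points.} Let $j\ge J$ be a peak. Apply (S2) to $\cN(\cA_j,\cA_i;2LR_j)$, for which $u\asymp2^{i-j}\eta_i\eta_j$. Summing over the basic points of class $j$, we get
\[
\E\sum_a\lambda(a)\ll P(\cA_j)\sum_{i>j}\Big(\eta_i+\eta_i^{2\gamma}\big(2^{j-i}\eta_i/\eta_j\big)^{1/2-\gamma}\Big).
\]
By \eqref{peak}, the second summand is at most $\tau_J^{2\gamma}2^{(j-i)/8}$. So the right side is $\ll\tau_J^{2\gamma}P(\cA_j)$. By Markov's inequality, the overloaded peak points have $\E w_T\ll\tau_J^{2\gamma}S_T$.

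\smallskip
Let $\Lambda(L,J)$ be the set of peak points which are not $(L,J)$-isolated. Allowing for those of class below $J$, we have proved
\begin{equation}\label{bad}
\E\,w_T(\Lambda(L,J))\ll(\tau_J^\gamma+J^{-2\gamma})S_T+S_J .
\end{equation}

\emph{Equidistribution.} For a peak $T$, let $\pi_T$ be the probability measure on $\R^k/\Z^k$ obtained by normalising the weights of the peak points of class at most $T$. Partial summation, (S1) and Lemma \ref{peaks} give
\[
\E|\widehat\pi_T(h)|\le4\ve+4Cf_0/S_T\qquad(h\ne0).
\]
Thus each non-trivial Fourier coefficient tends to zero in mean. Choose an infinite set $\cT$ of peaks along which all of them tend to zero almost surely. For almost every $y$, $\pi_T$ then converges weakly to Lebesgue measure along $\cT$. Hence, for every open $U\subset(0,1)^k$,
\begin{equation}\label{equi}
\liminf_{T\in\cT}\ \frac1{S_T}\,w_T(\{\text{peak points in }U\})\ge\frac{m(U)}4 .
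\end{equation}

By \eqref{bad} and two applications of Fatou's lemma, for almost every $y$ and every $L$,
\[
\liminf_{J\to\infty}\ \liminf_{T\in\cT}\ \frac1{S_T}\,w_T(\Lambda(L,J))=0 .
\]
Any $J$ for which the inner lower limit is less than $\kappa/8$ has the required property, by \eqref{equi}.
\end{proof}

\section{Proof of Theorem \ref{t3} (Isolation Principle)}\label{proof}

Fix $y$ as in Lemma \ref{isol}, and let $E$ be the set of $x\in B_0$ realising $\cO$. Suppose that $\cH^f(E)<\infty$. Since $r^k/f(r)\to0$ as $r\to0$, we can cover $E$ by balls $C_1,C_2,\dots$ of radii $\rho_1,\rho_2,\dots$ with
\[
A:=\sum_sf(\rho_s)<\infty,\qquad\sum_sm(C_s)<m(B_0).
\]
We shall reach a contradiction by finding a point of $E$ outside $C:=\bigcup C_s$. Working against a given cover, instead of building a mass distribution, is a classical device; Hussain and Simmons \cite{HS} used it to reprove the Mass Transference Principle.

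\subsection{The desired properties of the nested balls}

Choose integers $4\le L_0<L_1<\cdots$ and points $z_n$ such that
\[
B(z_n,1/L_n)\subset O_n\cap B(0,L_n)\qquad(n\ge1).
\]
Let $V(L;J,J')$ be the union of the balls $B(a,L|r_a|)$ over all points $a$ of class in $[J,J')$. This set is closed when $J'$ is finite, and
\[
m\big(\I^k\cap V(L;J,\infty)\big)\le(2L)^k\tau_J .
\]
We shall construct balls $B_0\supset B_1\supset\cdots$, integers $J_0<J_1<\cdots$ and points $a_1,a_2,\dots$ with the following properties.
\begin{itemize}
\item[\bf(P1)] The set $K_n:=B_n\setminus\big(C\cup V(L_n;J_n,\infty)\big)$ has positive Lebesgue measure.
\item[\bf(P2)] $B_n$ is disjoint from $C_1,\dots,C_n$.
\item[\bf(P3)] For $n\ge1$, the class of $a_n$ lies in $[J_{n-1},J_n)$. For every $x\in B_n$, the error at $a_n$ lies in $O_n$, and the error at any other point of class in $[J_{n-1},J_n)$ has norm greater than $L_{n-1}$.
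\end{itemize}
A point of $\bigcap B_n$ realises $\cO$ by (P3) and lies outside $C$ by (P2). So the construction will complete the proof.

\subsection{Isolated points and the cover}

Fix $L,J,s_0\in\N$. Call an $(L,J)$-isolated point $a$ of class $j$ \emph{spoilt} if
\[
m\Big(B(a,LR_j)\cap\bigcup_{s>s_0}C_s\Big)>L^{-2k}R_j^k .
\]

\begin{lemma}\label{spoilt}
The spoilt points satisfy
\[
w_T\ll A+JS_T\sum_{s>s_0}\rho_s^k,
\]
where the implied constant depends only on $k$ and $L$.
\end{lemma}

\begin{proof}
For $s>s_0$, let $\Lambda^s$ be the set of isolated points $a$, of class $j$ say, such that $R_j\le\rho_s$ and $B(a,LR_j)$ meets $C_s$. This set lies in a ball of radius $(L+1)\rho_s$. Isolated points are not clustered, so those of class at most $i$ are more than $(JM_i)^{-1/k}$ apart. Hence
\[
\#\Lambda^s_{\le i}\le1+O(JM_i\rho_s^k).
\]
Also $\Lambda^s_{\le i}$ is empty if $R_i>\rho_s$, and the coefficients $c_i$ in \eqref{abel} with $R_i\le\rho_s$ sum to at most $f(\rho_s)$. Therefore
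\[
w_T(\Lambda^s)\le f(\rho_s)+O(JS_T\rho_s^k).
\]
Summing over $s>s_0$ deals with all points in the sets $\Lambda^s$.

Let $a$ be any other spoilt point, of class $j$. Every $C_s$ with $s>s_0$ that meets $B(a,LR_j)$ has $\rho_s<R_j$. Summing over these $s$ and using Remark 1,
\[
f_j\le L^{2k}\sum_s(2\rho_s)^k\,\frac{f(R_j)}{R_j^k}\le2^kL^{2k}\sum_sf(\rho_s).
\]
A given $s$ occurs in this sum for at most one $a$. Indeed, two such points, of classes $i\le j$, would be within $LR_i+LR_j+2\rho_s\le4LR_i$ of each other, and the second would be shadowed. So these points have total weight at most $2^kL^{2k}A$.
\end{proof}

\subsection{The existence of the nested balls}

Since $m(B_0\setminus C)>0$, property (P1) holds for $n=0$ if $J_0$ is large. Suppose that $B_{n-1}$ and $J_{n-1}$ have been found. Put $L:=L_n$ and $\kappa:=m(K_{n-1})/2$.

First choose $J>J_{n-1}$ as in Lemma \ref{isol}. Next choose $s_0\ge n$ so large that, by Lemma \ref{spoilt}, the spoilt points have $w_T\le\kappa S_T/16$ for all large $T$. The open set
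\[
U_0:=\operatorname{int}B_{n-1}\setminus\big(C_1\cup\dots\cup C_{s_0}\cup V(L_{n-1};J_{n-1},J)\big)
\]
contains almost all of $K_{n-1}$, so $m(U_0)\ge2\kappa$. Let $U\subset U_0$ be an open set with $m(U)\ge\kappa$ at a positive distance from the complement of $U_0$. Although $U$ depends on $J$, Lemma \ref{isol} applies to it, because $J$ was chosen using only $L$ and $\kappa$.

It follows that the isolated points in $U$ which are not spoilt have infinite total weight. Choose one of them, $a$, whose class $j$ is so large that $B(a,LR_j)\subset U_0$. Define
\[
a_n:=a,\qquad J_n:=j+1,\qquad B_n:=a+r_aB(z_n,1/L).
\]
Then $B_n\subset B(a,LR_j)\subset U_0\subset B_{n-1}$, which gives (P2).

Let $x\in B_n$. Its error at $a$ lies in $O_n$. Its errors at points of class in $[J_{n-1},J)$ have norm greater than $L_{n-1}$, because $x\in U_0$. If $a'\ne a$ has class $i\in[J,j]$, then $|a-a'|>4LR_i$, because $a$ is not shadowed. So $|x-a'|>L|r_{a'}|$. This proves (P3).

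It remains to check (P1). Since $|r_a|^k>R_j^k/2$,
\[
m(B_n)\ge2^{k-1}L^{-k}R_j^k .
\]
A ball $B(a',L|r_{a'}|)$ of class $i>j$ has measure at most $(2L)^k2^{-i}$, and it meets $B_n$ only if $|a-a'|\le2LR_j$. As $a$ is not overloaded,
\[
m\big(B_n\cap V(L;J_n,\infty)\big)\le(2L)^kR_j^k\,\lambda(a)\le2^kL^{-2k}R_j^k .
\]
As $a$ is not spoilt and $B_n\subset U_0$, we also have $m(B_n\cap C)\le L^{-2k}R_j^k$. For $L\ge4$ the sum of these two bounds is less than $m(B_n)$. This proves (P1), and with it Theorem \ref{t3}. \qed

\section{Final comments}

\subsection{Systems of linear forms}\label{forms}

Let $l\ge1$, and let $X$ range over the $(l+1)\times k$ matrices with entries in $[0,1]$. Let $\Psi\ge0$ be any function on the non-zero row vectors $\bq=(q_0,\dots,q_l)\in\Z^{l+1}$ whose first non-zero entry is positive. Write $\bq=d\bv$ with $d\in\N$ and $\bv$ primitive.

Call $\bp\in\Z^k$ \emph{admissible} for $\bq$ if $\bp/d\in F_d$, and let $\Phi(\bq):=P_d/d^k$ be the density of the admissible vectors. One may equally use $F_d^*$ throughout. The errors of $X$ are the vectors $(\bq X-\bp)/\Psi(\bq)$, for $\Psi(\bq)>0$ and $\bp$ admissible. This gives a meaning to ``$X$ realises $\cO$''.

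The Duffin--Schaeffer theorem in this setting is due to Ram\'{\i}rez \cite{Ra}. Its exact order form is as follows.

\begin{theorem}\label{t4}
Suppose that $\sum_{\bq}\Phi(\bq)\Psi(\bq)^k<\infty$, and put $g(r):=r^{lk}f(r)$. If
\begin{equation}\label{lin}
\sum_{\bq}\Phi(\bq)\,|\bq|^kf\big(\Psi(\bq)/|\bq|\big)
\end{equation}
diverges, then the set of $X$ realising $\cO$ has infinite $\cH^g$-measure. If \eqref{lin} converges, then for every $L$ the set of $X$ with infinitely many errors of norm at most $L$ has zero $\cH^g$-measure.
\end{theorem}

\begin{proof}
Put $\rho=\Psi(\bq)/|\bq|$. Since $\Phi(\bq)|\bq|^k\ge1$, we have $\rho\to0$ as $|\bq|\to\infty$. For each $\bq$ there are $O(\Phi(\bq)|\bq|^k)$ admissible $\bp$ for which $|\bq X-\bp|\le L\Psi(\bq)$ is soluble. Each solution set is covered by $O(\rho^{-lk})$ balls of radius $\rho$. This proves the convergence part.

For the divergence part we slice, as in \cite{BV2}, and use the independence of non-parallel forms, as in \cite{Sp}. For some $i$, the part of \eqref{lin} with $|q_i|=|\bq|$ diverges. The argument is the same for each $i$, so take $i=0$. Let $x$ be the top row of $X$ and let $y\in Y:=\I^{lk}$ consist of the other rows. Write $\bv=(v_0,\bv')$.

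Let $\cA$ be the set of $\bq$ with $q_0\ne0$ and $\Psi(\bq)>0$. The points of index $\bq$ are the $a\in\R^k$ with $v_0a+\bv'y\in F_d$. Thus $P_{\bq}=|v_0|^kP_d=\Phi(\bq)|q_0|^k$. With $r_{\bq}:=\Psi(\bq)/q_0$, the errors of $x$ are exactly the errors of $X$ with $q_0\ne0$, and \eqref{hyp} holds. For finite $\cQ\subset\cA$, let $\cQ_{\bv}$ consist of the multiples of $\bv$ in $\cQ$.

\smallskip
\emph{Condition \textup{(S1)}.} The sum of $e(h\cdot a)$ over the basic points of index $d\bv$ vanishes unless $h':=h/v_0$ is integral. In that case it equals
\[
|v_0|^k\,e(-h'\cdot\bv'y)\sum_{z\in F_d\cap[0,1)^k}e(h'\cdot z).
\]
Different $\bv$ give different characters of $y$. By orthogonality and Lemma \ref{pairs}, the mean square of the sum in (S1) is at most
\[
\sum_{\bv:\,\cQ_{\bv}\ne\emptyset}\big(\ve P(\cQ_{\bv})+C\big)^2\le2\ve^2P(\cQ)^2+2C^2P(\cQ),
\]
with $C=C(h,\ve)$. This gives (S1).

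\smallskip
\emph{Condition \textup{(S2)}.} Consider first the pairs of points whose indices are multiples of the same $\bv$. Rescale by $a\mapsto v_0a+\bv'y$ and apply Lemma \ref{pairs} with radius $|v_0|R$. These pairs contribute $\ll u_{\bv}+u_{\bv}^{1/2+\gamma}$ to $R^k\cN$, where $u_{\bv}:=P(\cQ_{\bv})P(\cQ'_{\bv})R^{2k}$. By the Cauchy--Schwarz inequality, $\sum u_{\bv}^{1/2}\le u^{1/2}$. So the total is $\ll u+u^{1/2+\gamma}$.

Now let $\bq$ and $\tilde\bq$ be non-parallel. Let $n_{\bq}(X)$ be the number of points of index $\bq$ within $R$ of $x$. This is a function of $\bv X$ modulo $\Z^k$, with mean $(2R)^kP_{\bq}$. Modulo $\Z^k$, the vectors $\bv X$ and $\tilde\bv X$ are independent. Two balls of radius $R$ whose centres are within $R$ of each other overlap in measure at least $R^k$. Hence the contribution of $(\bq,\tilde\bq)$ to $R^k\E\cN$ is at most
\[
\int n_{\bq}\,n_{\tilde\bq}\,dX=(2R)^{2k}P_{\bq}P_{\tilde\bq}.
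\]
This gives (S2).

\smallskip
By the Borel--Cantelli lemma, for almost every $y$ the vectors with $q_0=0$ give only finitely many errors of norm at most $L$, for each $L$. Theorem \ref{t3} therefore shows that almost every slice of our set has infinite $\cH^f$-measure. Lemma \ref{slice} completes the proof.
\end{proof}

\subsection{The coprimality condition revisited}

\begin{proof}[Proof of Corollary \ref{c1}]
We use Catlin's reduction, as in \cite[\S2]{KM}. Since $\cW_k(\psi)\ne\I^k$, we have $\psi(q)\le1$ for large $q$. Define $\psi^*$ by
\[
\psi^*(q)/q:=\max_{t\in\N}\psi(tq)/(tq).
\]
For each $c>0$, the sets $\cW_k(c\psi)$ and $\cS_k^*(c\psi^*)$ differ only in rational points. In particular $\cS_k^*(\psi^*)$ is null. By \cite{KM} for $k=1$, the series \eqref{leb} for $\psi^*$ converges. For $k\ge2$, Gallagher \cite{Ga} proved that $\cS_k^*(\psi^*)$ has full measure if $\sum\psi^*(q)^k$ diverges, so this series converges. By Theorem \ref{t1} for $F_q^*$ and its proof, $\cS_k^*(\psi^*)$ and its subset of exact order have $\cH^f$-measures that are both zero or both infinite.
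\end{proof}

For $F_q^*$ with $k\ge2$ one can also choose which denominators supply the approximations. This allows us to compare two unrelated functions, a problem considered for monotonic functions in \cite{BDV}.

\begin{theorem}\label{t5}
Let $k\ge2$ and $0<c<1$, and let $\psi,\theta$ be approximating functions with $\sum(\psi(q)^k+\theta(q)^k)<\infty$. If
\[
\sum_{q:\ \theta(q)\le c\psi(q)}q^kf\big(\psi(q)/q\big)=\infty,
\]
then $\cH^f\big(\cS_k^*(\psi)\setminus\cS_k^*(\theta)\big)=\infty$.
\end{theorem}

\begin{proof}
By Lemma \ref{pairs}, (S2) holds without the term $u^{1/2+\gamma}$. We claim that the points $a_n$ in Theorem \ref{t3} can then be taken with indices in any $\cB\subset\cA$ over which the second series in \eqref{hyp} diverges.

To see this, let $M_T$, $S_T$ and $w_T$ count only points with index in $\cB$. Test only these points in the definition of ``clustered'', and treat all the basic ones as peak points. Leave $\eta_i$ and $\tau_J$ unchanged, and continue to test all points in the definitions of ``shadowed'' and ``overloaded''. In the proof of Lemma \ref{isol}, the inequalities $\eta_i\le t_i$ and \eqref{peak} were used only for the term $u^{1/2+\gamma}$. The remaining term gives $\E w_T\ll\tau_JS_T$ for both the shadowed and the overloaded points. So Lemma \ref{isol} holds, and Section \ref{proof} applies as written.

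Now let $\cB$ be the set of $q$ with $\psi(q)>0$ and $\theta(q)\le c\psi(q)$. Take $r_q=\psi(q)/q$ on $\cB$, and $r_q=\theta(q)/q$ for the other $q$ with $\theta(q)>0$. With $O_n=\{z:c<|z|<1\}$ for all $n$, the points obtained lie in $\cS_k^*(\psi)\setminus\cS_k^*(\theta)$.
\end{proof}

\subsection{Two examples}\label{examples}

\emph{Theorem \ref{t5} has no analogue for $k=1$.} There are functions $\psi$ and $\theta$ with disjoint supports, for both of which \eqref{leb} converges, such that $\cS_1(\psi)$ has dimension $1/2$ and yet $\cS_1(\psi)\subset\cS_1(\theta)$.

Choose integers $N_n$ with $\varphi(N_n)/N_n<2^{-n}$, and primes $q_n>N_n^n$ with $q_{n+1}>2N_nq_n$. Fix $n$ and drop the subscript. For $1\le a<q$, let $r$ be the multiple of $N$ in $(Nq,2Nq]$ with $ar\equiv1\pmod q$. Then $a'=(ar-1)/q$ is coprime to $r$, and $a/q-a'/r=1/(qr)$. Put
\[
\psi(q):=\frac1{2Nq},\qquad\theta(r):=\frac2q,
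\]
and let both functions vanish at all integers not obtained in this way. The interval \eqref{main} about $a/q$ lies inside the corresponding interval for $\theta$ about $a'/r$. Stage $n$ contributes at most $2^{1-n}$ to each series \eqref{leb}. Finally, $\dim\cS_1(\psi)=1/2$ by Theorem DS.

Thus on the line the denominators used in Theorem \ref{t1} cannot be chosen freely. Some selection, such as the one in Section \ref{iso}, is unavoidable.

\medskip
\emph{The convergence of \eqref{leb} cannot be relaxed to slow divergence.} Let $k=1$, take integers $0=Q_0<Q_1<\cdots$, and put $\psi(q):=2/Q_n$ for $Q_{n-1}<q\le Q_n$. The partial sum of \eqref{leb} up to $Q_n$ is at most $2n$, so it grows as slowly as we please. By Dirichlet's theorem, both $\cS_1(\psi)$ and $\cS_1(\psi/2)$ consist of all the irrationals in $[0,1]$. Hence $\cE_1(\psi)$ is empty.

\end{document}
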